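# $\mu\to e\gamma$ from gluon operators, and matching at $m_t$

Claude

*Autonomous unpublished manuscript*

**Abstract**

Effective Field Theory translations of the $\mu\to e\gamma$ bound to a New Physics scale $M$ omit the operators $(\bar e\mu)GG$ and $(\bar e\mu)G\tilde G$. This paper shows that they generate the dipole at three loops, with a coefficient proportional to $m_t^2\ln^3(M^2/m_t^2)$. The two highest powers of the logarithm are calculated, and the leading QCD logarithms are resummed. Both operators thereby join the sums constrained by $\mu\to e\gamma$. Taken one at a time, they are more tightly constrained by MEG II than by any process considered previously. For $G\tilde G$, the bound on the coefficient is about 150 times stronger than the LHC bound, and $10^4$ times stronger than that from spin-dependent $\mu\to e$ conversion. For $GG$, it is about three times stronger than that from coherent conversion.

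## 1 Introduction

Neutrino oscillations show that lepton flavour is not conserved, but Lepton Flavour Violation (LFV) has yet to be seen among charged leptons. If the particles responsible have masses $M\gg m_W$, their effects can be described in Effective Field Theory (EFT). Standard Model loops then make each experiment sensitive to many operators that do not contribute at tree level. Davidson [1] used this to translate the bound on $\mu\to e\gamma$ to the scale $M$, where it constrains two sums of operator coefficients.

The low-energy basis of [1] also contains two operators with a pair of gluons, which are absent from those sums. The aim here is to calculate their contribution. Three simplifications are made. Lepton masses and quark masses other than $m_t$ are neglected in loops. The three-loop amplitude is evaluated up to terms linear in
$$L\equiv\ln (M^2/m_t^2).$$
Beyond three loops, only the leading QCD logarithms are included.

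Section 2 lists the operators and the existing bounds. Section 3 identifies the first non-vanishing diagrams and reduces them to an integral over one form factor. Section 4 calculates the logarithms of this form factor, with the algebra given in two appendices. Section 5 obtains the amplitude, eqn (13), and the bounds of table 1. Their accuracy is discussed in section 6.

Several of the ingredients are in the literature. The dimension-six analysis of [1,2] has been extended to two-loop mixing [3,4] and to non-perturbative tensor contributions [5]. Dimension-eight LFV operators are surveyed in [6,7]. The gluon operators were constrained by coherent conversion in [8,9], by the LHC in [10], and by spin-dependent conversion in [11]. Cai, Schmidt and Valencia [10] noted that they mix into quark operators, but dropped the effect as suppressed by the quark mass. The scalar$\to$tensor$\to$dipole mixing of [1,2] is the EFT form of the Barr–Zee diagrams [12]. A gluon coupling is known to induce a top coupling for axion-like particles [13], and the two-photon operators were bounded through $\mu\to e\gamma$ in [14]. The expansion in a soft photon field is borrowed from calculations of $g-2$ [15]. To my knowledge, the contribution of the gluon operators to $\mu\to e\gamma$ through the top quark has not been calculated before.

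## 2 A basis of $\mu$–$e$ interactions with gluons

### 2.1 Operators

After electroweak symmetry breaking, the interactions are
$$\delta{\cal L}=\sum_{Y=L,R}\Big[d_Y\,\bar e\sigma^{\alpha\beta}P_Y\mu\,F_{\alpha\beta}+\alpha_s(\bar eP_Y\mu)\big(c_Y\,GG+i\tilde c_Y\,G\tilde G\big)\Big]+h.c.\tag{1}$$
The covariant derivative is $\partial+ieQA$. The dual is defined by $\sigma^{\alpha\beta}\gamma_5G_{\alpha\beta}=i\sigma^{\alpha\beta}\tilde G_{\alpha\beta}$. With $G_\pm=(G\pm i\tilde G)/2$, and similarly for $F$,
$$GG=G_+^2+G_-^2,\qquad iG\tilde G=G_+^2-G_-^2,\qquad \sigma\!\cdot\! F\,P_R=\sigma\!\cdot\! F_+ .$$

The gluon terms descend from the SU(2)-invariant operators
$$\frac{\alpha_s}{M^4}(\bar L_eHE_\mu)\big(C_R\,GG+i\tilde C_R\,G\tilde G\big)\tag{2}$$
and their partners with $\bar E_eH^\dagger L_\mu$. Thus $c_Y=vC_Y/M^4$ and $\tilde c_Y=v\tilde C_Y/M^4$, with $v=174$ GeV. Coefficients are renormalised in $\overline{\rm MS}$ at the scale $M$. The $\epsilon$ tensor is kept outside the loop integrals, as in [16].

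### 2.2 Experimental bounds

The decay rate is $m_\mu^3(|d_L|^2+|d_R|^2)/4\pi$. The MEG II limit $BR<1.5\times10^{-13}$ [17] therefore gives
$$|d_Y|<2.2\times10^{-14}\ {\rm GeV}^{-1}.\tag{3}$$

Coherent conversion on gold has the branching ratio [18]
$$\frac{4m_\mu^5}{\Gamma_{\rm capt}}\,\big|c_Y\langle N|\alpha_sGG|N\rangle\big|^2\,(S^{(p)}+S^{(n)})^2<7\times10^{-13}.$$
Here $S^{(p)}+S^{(n)}=0.153$, $\Gamma_{\rm capt}=8.6\times10^{-18}$ GeV and $\langle N|\alpha_sGG|N\rangle\simeq-2.3$ GeV. This gives $|c_Y|\lesssim9\times10^{-13}\,{\rm GeV}^{-3}$, which agrees with [9] and is stronger than the bound quoted in [10].

The coefficient $\tilde c_Y$ is much less constrained. The spin-dependent analysis of [11] (its eqns (4,5) and table III) corresponds to $|\tilde c_Y|\lesssim2\times10^{-9}\,{\rm GeV}^{-3}$. The LHC analysis of [10] gives $M>1.63$ TeV for unit coefficient, that is, $|\tilde c_Y|\lesssim2.5\times10^{-11}\,{\rm GeV}^{-3}$.

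## 3 Reaching the dipole

### 3.1 The first diagrams have three loops

There are no external gluons, so the gluons of the operator must be closed. If the subgraph that closes them has no electroweak legs, it only shifts the lepton Yukawa matrix, which is then rediagonalised. Otherwise it contains a quark loop, and so has at least two loops.

If no boson propagator reaches the lepton line, the amplitude is $\bar eP_Y\mu$ times the matrix element of a Lorentz scalar between the vacuum and one photon. This vanishes, so a third loop is required.

At three loops, exactly one boson reaches the lepton line, and it must come from the quark loop. The Higgs leg of eqn (2) is then at its vacuum value, so the boson is neutral. There are two cases:

- The external photon leaves the lepton line. The quark loop is then a two-point function of a scalar operator, so it couples only to the Higgs or the longitudinal $Z$. This is suppressed by the lepton mass.
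- The external photon leaves the quark loop. Charge conjugation then requires the exchanged boson to couple to the vector current, so it is a photon or a $Z$.

Only the second case need be calculated.

### 3.2 The lepton loop

Consider an interaction $(\bar eP_R\mu){\cal O}$, where ${\cal O}$ is a colour-singlet scalar. The external momenta are much smaller than $m_t$, so the photon can be treated as a constant field. To first order in this field, Lorentz covariance gives
$$\Pi^\nu_q\equiv i\!\int\! d^4x\,e^{ikx}\langle T\,\bar q\gamma^\nu q(x)\,{\cal O}(0)\rangle_F=\frac{ieQ_qN_c}{4\pi^2}\,k_\alpha\big[F_+^{\alpha\nu}\Phi_q(K)+F_-^{\alpha\nu}\Phi_q'(K)\big],\tag{4}$$
with $K=-k^2$.

The exchanged photon can attach to the muon or to the electron. The two diagrams sum to $Q_e\bar e[\gamma^\nu,\gamma^\rho]P_R\mu\,k_\rho/k^2=2iQ_ek_\rho\,\bar e\sigma^{\rho\nu}P_R\mu/k^2$. Photon exchange therefore gives
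$$\delta{\cal L}=-ie^2\sum_qQ_q\int\!\frac{d^4k}{(2\pi)^4}\,\frac{\Pi^\nu_q}{k^2}\;\frac{2iQ_ek^\rho\,\bar e\sigma_{\rho\nu}P_R\mu}{k^2}.$$
The angular average removes $\Phi'_q$, because $\sigma\!\cdot\!F_-P_R=0$.

For $Z$ exchange, the axial lepton coupling gives a term $\propto k^\nu$, which drops out. The vector couplings are $v_f=T_{3f}/2-Q_fs_W^2$. After Wick rotation, the sum of photon and $Z$ exchange is
$$d_R=-\frac{e\alpha N_c}{32\pi^3}\sum_qQ_q^2\int_0^\infty\! dK\left[1+\frac{z_qK}{K+m_Z^2}\right]\Phi_q(K),\qquad z_q=\frac{v_ev_q}{s_W^2c_W^2Q_eQ_q}.\tag{5}$$

For ${\cal O}=m\bar qq$ and ${\cal O}=m\bar q\gamma_5q$, the one-loop form factors are those of the Barr–Zee diagrams [12]:
$$\begin{aligned}\Phi_S&=\int_0^1\!dx\,\frac{m^2[1-2x(1-x)]}{m^2+x(1-x)K}\;\to\;\frac{2m^2}{K}\Big(\ln\frac K{m^2}-1\Big),\\ \Phi_P&=\int_0^1\!dx\,\frac{m^2}{m^2+x(1-x)K}\;\to\;\frac{2m^2}{K}\ln\frac K{m^2}.\end{aligned}\tag{6}$$
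The limits are for $K\gg m^2$. The gluon operators require the corresponding two-loop form factors.

## 4 At $m_t$

The logarithms of the two-loop form factor can be obtained from one-loop calculations. Those of $M$ follow from operator mixing, and those of $m$ from the operator product expansion.

### 4.1 Logarithms of $M$

The trace of the energy-momentum tensor is independent of the renormalisation scale [19]. The relevant terms are
$$-\frac{\beta_0\alpha_s}{8\pi}GG+\Big(1+\frac{2\alpha_s}\pi\Big)\sum_qm_q\bar qq+\frac{\alpha N_c}{6\pi}\Big(1+\frac{\alpha_s}\pi\Big)\sum_qQ_q^2\,FF .$$
Using $d\alpha_s/d\ln M^2=-\beta_0\alpha_s^2/4\pi$, one finds
$$\frac{d(\alpha_sGG)}{d\ln M^2}=-\frac{4\alpha_s^2}\pi\sum_q\Big[m_q\bar qq+\frac{\alpha N_cQ_q^2}{12\pi}FF\Big].\tag{7}$$
The value $\Phi_S(0)=2/3$ is the low-energy theorem $m\bar qq\to-(\alpha N_cQ_q^2/6\pi)FF$. The bracket in eqn (7) therefore has the form factor $\Phi_S-1/3$.

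The operator $i\alpha_sG\tilde G$ mixes only with the divergence of the singlet axial current [16]. This replaces the bracket by $m_q\bar q\gamma_5q$ plus the electromagnetic anomaly, whose combined form factor is $\Phi_P-1$. The prefactor is again $-4\alpha_s^2/\pi$, as section 4.2 will confirm.

### 4.2 Logarithms of $m$

For $K\gg m^2$, non-analytic dependence on $m$ arises when a quark line is soft. Up to dimension four, the only operators that contribute at first order in $F$ are $F$, $m^2F$, and quark bilinears accompanied by one mass or one derivative [15]. The first two have Wilson coefficients free of $\ln m^2$. The bilinears have one-loop expectation values $\propto m^2\ln m^2$.

Combined with section 4.1, this fixes the form of the result for ${\cal O}=\alpha_sGG$ or $i\alpha_sG\tilde G$:
$$\Phi_q=-\frac{4\alpha_s^2}{\pi}\left\{-\kappa\ln\frac{M^2}K+b_0+\frac{2m^2}K\left[\ln\frac{M^2}K\Big(\ln\frac K{m^2}-\xi\Big)+a\ln\frac K{m^2}+b_1\right]+\dots\right\}.\tag{8}$$
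The dots are of order $m^4/K^2$, up to logarithms. One has $(\kappa,\xi)=(\frac13,1)$ for $GG$ and $(1,0)$ for $iG\tilde G$. The constants $b_0,b_1$ will not be needed. It remains to calculate $a$.

Cutting the soft line leaves a forward quark amplitude $T(p,m)$, which can be expanded in the quark momentum $p$ and in $m$. The part of the soft propagator linear in $F_+$ is
$$\frac{ieQ}{4}\,\frac{\{\not p+m,\Sigma\}}{(p^2-m^2)^2},\qquad \Sigma=\sigma\!\cdot\!F_+ .$$
In the coefficient of $\ln m^2$, the $p$ integral replaces $p^\alpha p^\beta$ by $m^2g^{\alpha\beta}/2$. So the $m^2\ln m^2$ term is a universal factor times
$$X[T]={\rm tr}\Big[\tfrac12\{\gamma^\rho,\Sigma\}\frac{\partial T}{\partial p^\rho}+2\Sigma\frac{\partial T}{\partial m}\Big]_{p=m=0}.\tag{9}$$

The universal factor cancels in the ratio to the operator $m\bar qq$. Appendix A evaluates this ratio. It shows that $G_\pm^2$ has the same $m^2\ln m^2$ term in $\Phi_q$ as
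$$\frac{\alpha_s}{9\pi}\,I_\pm\;m\bar qq,\qquad I_\pm=\int\!\frac{d^4\ell}{\pi^2}\,\frac{W_\pm}{AB}.$$
Here $A=\ell^2$ and $B=(k+\ell)^2$ are the Euclidean gluon virtualities, $\Delta=k^2\ell^2-(k\cdot\ell)^2$, and
$$\begin{aligned}W_+&=\frac{6(K-A)}B-\frac{4\Delta}{AB}-\frac{16\Delta}{KB}+(A\leftrightarrow B),\\ W_-&=\frac{6(K-A)}B-\frac{4\Delta}{AB}+\frac{12\Delta}{KB}+\frac{4\Delta(K-A)}{KB^2}+(A\leftrightarrow B).\end{aligned}\tag{10}$$

With a cutoff $\Lambda$ on $\ell$, Appendix B finds
$$I_+=-36\ln\frac{\Lambda^2}K-12,\qquad I_-=12.\tag{11}$$

The logarithms provide two checks. The one in $I_+$ reproduces the coefficient $-4\alpha_s^2/\pi$ of eqn (7). The one in $I_-$ cancels. This is as expected, because $G_-^2$ mixes into $(\bar eP_R\mu)(\bar qP_Lq)$, which does not mix into a tensor operator.

In the cutoff scheme, $I_+\pm I_-$ give $a=0$ for $GG$ and $a=2/3$ for $iG\tilde G$. Conversion to $\overline{\rm MS}$ adds $5/6$ and $3/2$ respectively (Appendix B). Hence
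$$a=\frac56\quad(GG),\qquad a=\frac{13}6\quad(iG\tilde G).\tag{12}$$

## 5 Translating the $\mu\to e\gamma$ bound to $M$

### 5.1 The three-loop amplitude

Eqn (8) can now be inserted in eqn (5). The two ends of the integral contribute only at ${\cal O}(L)$:

- For $K\lesssim m_t^2$, the form factor contains one large logarithm, $\ln(M^2/K)$.
- Replacing a cutoff at $K=M^2$ by $\overline{\rm MS}$ changes the finite counterterms of the divergent subgraphs that contain the $k$ loop. These are the top tensor operator, whose matrix element is ${\cal O}(L)$, and the dipole itself. Power divergences vanish in $\overline{\rm MS}$.

With $l=\ln(K/m_t^2)$, the top-mass term between the two ends gives
$$2m_t^2\int_0^L\!dl\,\big[(L-l)(l-\xi)+al\big]=\frac{m_t^2}3\big[L^3+3(a-\xi)L^2\big].$$

The mass-independent term of eqn (8) is scaleless for photon exchange. For $Z$ exchange, expand $K/(K+m_Z^2)=1-m_Z^2/K+\dots$. This gives $\kappa z_qm_Z^2L^2/2$ for each of the six quarks.

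Collecting these terms, and using parity to obtain $d_L$, gives the main result:
$$\boxed{\begin{aligned}d_{R,L}&=\frac{e\,\alpha\,\alpha_s^2\,m_t^2}{18\pi^4}\,\big(P\,c_{R,L}\pm\tilde P\,\tilde c_{R,L}\big),\\ P&=(1+z_t)\big(L^3-\tfrac12L^2\big)+\tfrac12\zeta L^2+{\cal O}(L),\\ \tilde P&=(1+z_t)\big(L^3+\tfrac{13}2L^2\big)+\tfrac32\zeta L^2+{\cal O}(L).\end{aligned}}\tag{13}$$
The upper sign is for $R$, and
$$z_t=\frac{(1-4s_W^2)(3-8s_W^2)}{32s_W^2c_W^2},\qquad \zeta=\frac{3(1-4s_W^2)(9-20s_W^2)}{64s_W^2c_W^2}\,\frac{m_Z^2}{m_t^2}.$$
Both are about $0.01$, so $Z$ exchange is a small correction.

### 5.2 Running up to $M$

The $L^3$ term can also be obtained from the Renormalisation Group, which allows the leading QCD logarithms to be summed. Let $t$ be the logarithm of the squared scale, and take $\beta_0=7$. Eqn (7) gives the operator $(\bar eP_R\mu)(\bar tP_Rt)$ the coefficient
$$C_S(t)=-\frac{16}{7}\,(c_R+\tilde c_R)\,m_t(t)\,[\alpha_s(t)-\alpha_s(M)].$$
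This feeds the tensor operator and then the dipole [1,20]:
$$\frac{dC_T}{dt}\supset-\frac{\alpha Q_eQ_t}{4\pi}C_S,\qquad \frac{d\,d_R}{dt}\supset-\frac{eQ_tN_c}{4\pi^2}m_tC_T.$$
At fixed couplings, these equations reproduce the sign and size of the photon-exchange $L^3$ term of eqn (13).

In QCD, $m_t\propto\alpha_s^{4/7}$ and $C_T\propto\alpha_s^{-4/21}$. Using $\alpha_s/\alpha_s(M)$ as the integration variable, the solution amounts to the replacement
$$\alpha_s^2m_t^2\;\to\;\frac6{L^3}\Big(\frac{4\pi}7\Big)^3\frac{m_t^2(M)}{\alpha_s(M)}\,J(\eta),\qquad \eta=\frac{\alpha_s(m_t)}{\alpha_s(M)},\tag{14}$$
where
$$\begin{aligned}J(\eta)&=\int_1^\eta\!dx\,x^{-34/21}\!\int_1^x\!dy\,y^{-26/21}(y-1)\\&=\frac{147}{16}(\eta^{1/7}-1)-\frac{49}{10}(\eta^{-6/7}-1)+\frac{9261}{1040}(\eta^{-13/21}-1).\end{aligned}$$

Take $m_t(m_t)=163$ GeV and $\alpha_s(m_t)=0.1085$, with one-loop running. Then eqn (14) equals $171$, $156$ and $138$ GeV$^2$ at $M=3$, $5$ and $10$ TeV. The same factor is used for the $L^2$ terms, where it is only a choice of scale.

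### 5.3 The bounds

Set $e=0.303$ and $\alpha=1/127$, and neglect the few-percent QED running of the dipole below $m_t$. For $M$ near 5 TeV, the constraint (3) becomes
$$2.2\times10^{-14}\,{\rm GeV}^{-1}\gtrsim\Big|\,d^{(6)}_{R,L}+2.1\times10^{-4}\,{\rm GeV}^2\,\frac v{M^4}\Big[\big(L^3-\tfrac12L^2\big)C_{R,L}\pm\big(L^3+\tfrac{13}2L^2\big)\tilde C_{R,L}\Big]\Big|.\tag{15}$$
Here $d^{(6)}_{R,L}$ are the two sums of dimension-six contributions studied in [1–5]. At $M=5$ TeV one has $L=6.85$, and the new terms are
$$(0.064\,c_{R,L}\pm0.13\,\tilde c_{R,L})\ {\rm GeV}^2 .$$
Keeping one operator at a time gives table 1.

| Operator | Process | Bound on $c_Y$ or $\tilde c_Y$ (GeV$^{-3}$) | Lower bound on $M$ (TeV) |
|---|---|---|---|
| $GG$ | coherent conversion [8,9] | $9\times10^{-13}$ | 3.7 |
| $GG$ | $\mu\to e\gamma$, eqn (15) | $3.4\times10^{-13}$ | 4.7 |
| $G\tilde G$ | spin-dependent conversion [11] | $2\times10^{-9}$ | 0.5 |
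| $G\tilde G$ | LHC [10] | $2.5\times10^{-11}$ | 1.6 |
| $G\tilde G$ | $\mu\to e\gamma$, eqn (15) | $1.6\times10^{-13}$ | 5.8 |

*Table 1: One-operator-at-a-time bounds, for either lepton chirality. The $\mu\to e\gamma$ entries in the third column are evaluated at $M=5$ TeV. The last column assumes unit coefficient in eqn (2).*

The two gluon operators could cancel against each other in eqn (15). However, coherent conversion bounds $c_Y$ separately. With both operators present, the two experiments together still imply $|\tilde c_Y|\lesssim6\times10^{-13}\,{\rm GeV}^{-3}$.

## 6 Discussion

Why does a three-loop amplitude compete with tree-level conversion? The gluon operators have dimension seven below $m_W$ and the dipole has dimension five, so connecting them costs two powers of a mass. Below the weak scale, only light quark masses and the hadronic scale are available. The $b$ quark, for instance, gives about $10^{-3}$ of eqn (13). The top supplies $m_t^2$, and each loop supplies a logarithm. In SU(2)-invariant language, the result is a dipole with an extra $H^\dagger H$. It is therefore of the same kind as the terms that [1] had to recover in matching at $m_W$.

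The $L^3$ and $L^2$ coefficients in eqn (13) are complete at three loops, but the ${\cal O}(L)$ term has not been calculated. As an illustration, a term $\pm20L$ would change $P$ by 45% and $\tilde P$ by 20%. Four-loop logarithms involving the top Yukawa coupling are also missing, and power counting suggests that they are of order 20%. These are estimates, not error bounds. They would shift the limits on $M$ by 10–20%. They matter for the factor of three gained on $GG$, but not for the factor of more than a hundred gained on $G\tilde G$.

Like the bounds of [1], those of table 1 assume that no other contribution cancels the one considered. In particular, a model that generates eqn (2) may also generate a dimension-six dipole at $M$. That contribution belongs in $d^{(6)}$, and can be the larger one. Eqn (15) is the statement that holds in this case.

Upcoming conversion experiments should regain the lead for $GG$. For $G\tilde G$, the induced dipole is far more restrictive than the tree-level processes. Rescaling the results of [11] by the ratio of bounds in table 1, this operator alone can give $BR(\eta,\eta'\to\mu e)$ no larger than about $10^{-22}$.

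## 7 Summary

The two-gluon LFV operators first contribute to $\mu\to e\gamma$ at three loops, through the top quark. The amplitude is given to next-to-leading logarithmic accuracy at that order in eqn (13), and its leading QCD logarithms are summed in eqn (14). This adds two terms to each of the sums constrained by $\mu\to e\gamma$, as shown in eqn (15). For unit coefficients, the current limit requires $M\gtrsim4.7$ TeV for $GG$ and $M\gtrsim5.8$ TeV for $G\tilde G$. The previous bounds were 3.7 TeV and 1.6 TeV.

## A Spinor algebra

Label the three vertices along the cut quark line by $1,2,3$. They have incoming momenta $q_n$, which sum to zero, and polarisations $a_n$. One vertex is the current and the other two are gluons. With $S(q)=1/(\not q-m)$, define
$$T_{321}=\not a_3\,S(p-q_3)\,\not a_2\,S(p+q_1)\,\not a_1 .$$
The forward quark matrix elements of the operator product in eqn (4) are
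$$GG:\quad ig_s^2C_F\!\int\!\frac{d^4\ell}{(2\pi)^4}\,\frac{V_{\alpha\beta}}{\ell_1^2\ell_2^2}\;\frac12\sum_{\rm perms}T_{321}^{\alpha\beta},\qquad\quad m\bar qq:\quad -\,m\,\frac{[\not q,\not a]}{q^2}.\tag{A.1}$$
Here $\ell_{1,2}$ are the gluon momenta, $V_{\alpha\beta}=4(\ell_1\!\cdot\!\ell_2\,g_{\alpha\beta}-\ell_{2\alpha}\ell_{1\beta})$, and $q=-k$.

At $m=0$, one has $\partial S/\partial m=1/q^2$ and $\partial S/\partial q^\rho=-\not q\gamma_\rho\not q/q^4$. Reversing the trace shows that derivatives of the two propagators contribute equally to the sum over permutations. So eqn (9) gives
$$X\Big[\sum T\Big]=2\sum_{\rm perms}{\rm tr}\left[\frac{2\Sigma\,\not a_3\not a_2\not q_1\not a_1}{q_1^2q_3^2}+\frac{\{\gamma^\rho,\Sigma\}\not a_3\not q_3\not a_2\not q_1\gamma_\rho\not q_1\not a_1}{2q_3^2q_1^4}\right].\tag{A.2}$$

This expression is algebraic, so it can be evaluated with a Euclidean metric. Represent vectors by quaternions with imaginary units $e_i$, and write
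$$\not x=\begin{pmatrix}0&x\\ \bar x&0\end{pmatrix},\qquad\Sigma=\begin{pmatrix}e_j&0\\0&0\end{pmatrix}.$$
The upper block is right-handed. The trace is twice the real part of the sum of the diagonal blocks.

A wave of momentum $q$ and polarisation $a$ has field-strength components $a\cdot(e_iq)$ in the $+$ sector and $a\cdot(qe_i)$ in the $-$ sector. Accordingly,
$$V_{\alpha\beta}=2(e_i\ell_1)_\alpha(e_i\ell_2)_\beta+2(\ell_1e_i)_\alpha(\ell_2e_i)_\beta,$$
where the two terms are the vertices of $G_+^2$ and $G_-^2$. The form factor $\Phi_q$ is projected out by giving the current the polarisation $e_jq$. Both $i$ and $j$ are summed, and all the polarisations are transverse.

The four unit quaternions $\tau_\rho$ satisfy $\tau_\rho x\bar\tau_\rho=4\,{\rm Re}\,x$. Using this and $q_1\cdot a_1=0$, eqn (A.2) becomes $8\sum_{\rm perms}(Y'+Y'')$, with
$$Y'=\frac{{\rm Re}(e_ja_3\bar a_2q_1\bar a_1)}{q_1^2q_3^2},\qquad Y''=\frac{{\rm Re}(\bar a_3q_3\bar a_2q_1)\,{\rm Re}(e_jq_1\bar a_1)}{q_3^2q_1^4}.$$

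The sums over $i$ and $j$ follow from
$$e_ixe_i=x-4\,{\rm Re}\,x,\qquad {\rm Re}(e_ix)\,{\rm Re}(e_iy)={\rm Im}\,x\cdot{\rm Im}\,y .$$
With $s_{mn}=q_m\cdot q_n$, momentum conservation gives
$$q_1\bar q_2=s_{12}+w,\qquad q_2\bar q_3=s_{23}+w,\qquad q_3\bar q_1=s_{13}+w,$$
where $w$ is imaginary and $w^2=-\Delta$. It also gives $s_{13}s_{23}=\Delta+s_{12}q_3^2$ and its permutations. In terms of $u=s_{23}/q_3^2$, $u'=s_{12}/q_1^2$ and $D=\Delta/(q_1^2q_3^2)$, the results are:

| Operator | Position of current | $Y'$ | $Y''$ |
|---|---|---|---|
| $G_+^2$ | 1 | $9u$ | $-9u'-12D$ |
| $G_+^2$ | 2 | $-3u$ | $-3u'-4D$ |
| $G_+^2$ | 3 | $9u$ | $-3u'-4D$ |
| $G_-^2$ | 1 | $9u$ | $-9u'$ |
| $G_-^2$ | 2 | $-3u-4D$ | $-3u'$ |
| $G_-^2$ | 3 | $9u+12D$ | $-3u'+4D(q_3^2-q_2^2)/q_1^2$ |

For example, the last entry is
$$q_3^2q_1^4\,Y''={\rm Re}\big[(s_{12}+w)(s_{13}-w)(-3s_{13}+w)\big]=-3s_{12}q_1^2q_3^2+4\Delta(q_3^2-q_2^2).$$
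Adding the three positions of the current and the two orderings of the gluons gives $W_\pm$ of eqn (10).

After Wick rotation, the first amplitude of eqn (A.1) has $X=-8I_\pm\,g_s^2C_F/16\pi^2$. The second has $X=-4\,{\rm Re}[e_j(-2e_j)]=-24$. Their ratio is $\alpha_sI_\pm/9\pi$, as stated in section 4.2.

## B The gluon loop

Each term of $W_\pm/(AB)$ is infrared finite and at most logarithmically divergent. The loop momentum can therefore be shifted term by term.

Write $\Delta=AK\sin^2\theta$, $N=\max(A,K)$ and $r=\min(A,K)/N$. The Gegenbauer expansion of $1/B$ gives the angular averages
$$\overline{1/B}=\frac1N,\qquad\overline{\sin^2\theta/B}=\frac{3-r}{4N},\qquad\overline{\sin^2\theta/B^2}=\frac3{4N^2}.$$
Define $\langle f\rangle=\int d^4\ell\,f/(\pi^2AB)$ and $\lambda=\ln(\Lambda^2/K)$. Exchanging $A\leftrightarrow B$ where convenient, the radial integrals give
$$\Big\langle\frac{K-A}B\Big\rangle=1-\lambda,\qquad\Big\langle\frac\Delta{AB}\Big\rangle=\frac32,$$
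$$\Big\langle\frac\Delta{KB}\Big\rangle=\frac38+\frac34\lambda,\qquad\Big\langle\frac{\Delta(K-A)}{KB^2}\Big\rangle=\frac38-\frac34\lambda .$$
These yield eqn (11).

Dimensional regularisation, with $d=4-2\epsilon$, adds the region $\ell>\Lambda$. This region is local, and multiplies the operator $m\bar qq$ or $m\bar q\gamma_5q$. With the $\overline{\rm MS}$ measure, the integral of $1/\ell^4$ over it is proportional to $1/\epsilon+1+\ln(M^2/\Lambda^2)$. If the numerator algebra supplies a factor $1+x\epsilon$, minimal subtraction replaces $\ln\Lambda^2$ by $\ln M^2+1+x$.

For $GG$, the numerator of the quark vertex at large $\ell$ is
$$\Big(g^{\alpha\beta}-\frac{\ell^\alpha\ell^\beta}{\ell^2}\Big)\gamma_\alpha\Big(m-\frac{\not\ell\not p\not\ell}{\ell^2}\Big)\gamma_\beta\;\to\;(d-1)\Big(m-\frac{d-4}d\not p\Big).$$
On shell this equals $3m(1-\epsilon/6)$, so $1+x=5/6$. The term that vanishes on shell gives only a contact term $\propto\langle\bar q\gamma^\nu q\rangle_F=0$ in eqn (4).

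As a check, $GG$ at zero momentum measures $\alpha_s\,\partial/\partial\alpha_s$ of the quark pole mass. The one-loop constant in that mass is $4/3$ in $\overline{\rm MS}$ and $1/2$ with a cutoff. These differ by $5/6$.

For $G\tilde G$, the numerator is $\epsilon^{\alpha\beta\rho\sigma}k_\rho\ell_\sigma\,\gamma_\alpha\not\ell\gamma_\beta/\ell^2$. The antisymmetrised product of three Dirac matrices is the axial current of [16]. The only dependence on $d$ is then the angular average, $4/d=1+\epsilon/2$, so $1+x=3/2$.

## References

[1] S. Davidson, "$\mu\to e\gamma$ and matching at $m_W$", arXiv:1601.07166.

[2] G. M. Pruna and A. Signer, arXiv:1408.3565.

[3] A. Crivellin, S. Davidson, G. M. Pruna and A. Signer, arXiv:1702.03020.

[4] L. Naterop and P. Stoffer, arXiv:2507.08926; L. Born, J. Fuentes-Martín and A. E. Thomsen, arXiv:2601.19974.

[5] W. Dekens, E. E. Jenkins, A. V. Manohar and P. Stoffer, arXiv:1810.05675.

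[6] M. Ardu and S. Davidson, arXiv:2103.07212.

[7] J. Heeck and M. Sokhashvili, arXiv:2611.14669.

[8] A. A. Petrov and D. V. Zhuridov, arXiv:1308.6561.

[9] S. Davidson, arXiv:2010.00317.

[10] Y. Cai, M. A. Schmidt and G. Valencia, arXiv:1802.09822.

[11] M. Hoferichter, J. Menéndez and F. Noël, arXiv:2204.06005.

[12] S. M. Barr and A. Zee, Phys. Rev. Lett. 65 (1990) 21; D. Chang, W. S. Hou and W. Y. Keung, hep-ph/9302267.

[13] M. Bauer, M. Neubert, S. Renner, M. Schnubel and A. Thamm, arXiv:2012.12272 and arXiv:2110.10698.

[14] F. Fortuna, A. Ibarra, X. Marcano, M. Marín and P. Roig, arXiv:2210.05703.

[15] A. Czarnecki, W. J. Marciano and A. Vainshtein, hep-ph/0212229; J. Bijnens, N. Hermansson-Truedsson and A. Rodríguez-Sánchez, arXiv:1908.03331.

[16] S. A. Larin, hep-ph/9302240.

[17] MEG II Collaboration, arXiv:2504.15711.

[18] R. Kitano, M. Koike and Y. Okada, hep-ph/0203110; W. Bertl et al. (SINDRUM II), Eur. Phys. J. C 47 (2006) 337.

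[19] J. C. Collins, A. Duncan and S. D. Joglekar, Phys. Rev. D 16 (1977) 438; R. Tarrach, Nucl. Phys. B 196 (1982) 45.

[20] E. E. Jenkins, A. V. Manohar and P. Stoffer, arXiv:1711.05270.
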